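\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsthm, amssymb, xcolor}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defn}[prop]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\topLas}{\widehat{\mathfrak{L}}}
\newcommand{\topGro}{\widehat{\fG}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\opi}{\overline{\pi}}
\newcommand{\low}{\mathsf{low}}
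\newcommand{\high}{\mathsf{high}}
\newcommand{\Newton}{\mathsf{Newton}}
\newcommand{\Pol}{\mathsf{Pol}}
\newcommand{\invcode}{\mathsf{invcode}}
\newcommand{\LIS}{\mathsf{LIS}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ann}{\operatorname{Ann}}
\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\definition}[1]{{\color{darkred}\emph{#1}}}

\title[MV polytopes in Schubert and top Grothendieck polynomials]
{Mirkovi\'c--Vilonen polytopes in Schubert polynomials and top Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a single rule for the coefficients of Schubert polynomials, key polynomials,
Demazure atoms, top Lascoux polynomials, and the top-degree components of all
Grothendieck polynomials. The rule uses only the Newton polytope.
After dividing by the leading coefficient, the coefficient of a monomial counts the
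Mirkovi\'c--Vilonen polytopes in the Newton polytope that run from the leading
monomial to the given one.
To prove it, we show that Lusztig's semicanonical basis induces a basis of every
Kra\'skiewicz--Pragacz module, and we construct modules with the same property for
the top Grothendieck polynomials.
As applications, we obtain lattice point formulas for all these polynomials and a
polytope rule for the Schubert structure constants with one dominant factor.
\end{abstract}

\maketitle

\section{Introduction}

The \definition{Schubert polynomial} $\fS_w$ of Lascoux and Sch\"utzenberger~\cite{LS}
is the lowest-degree component of the \definition{Grothendieck polynomial} $\fG_w$.
The highest-degree component $\topGro_w$, which we call the
\definition{top Grothendieck polynomial}, governs the regularity of a matrix
Schubert variety~\cite{PSW}.
Pan and Yu~\cite{PY} studied the parallel family of
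\definition{top Lascoux polynomials} $\topLas_\alpha$.
Yu~\cite{Yu} found that these are Schubert polynomials with reversed and
complemented exponents. Hence $\fS_w$ and $\topLas_\alpha$ share the following features.
\begin{enumerate}
\item Their coefficients count bumpless pipedreams.
\item They are characters of explicit modules over the upper triangular matrices~\cite{KP}.
\item Their supports consist of all lattice points of their Newton polytopes~\cite{FMS}.
\item Their structure constants are the Schubert structure constants $c_{u,v}^w$.
\end{enumerate}

Yu proposed carrying such results over to $\topGro_w$.
Chou and Yu~\cite{CY} have since given a pipedream formula for $\topGro_w$.
Its support was studied in~\cite{HMSS, Haf}, and the analogue of (3) now follows
from a theorem of Nguyen-Dang and Wang~\cite{NDW}.
So the Newton polytope tells us which monomials appear.
We show that it also tells us their coefficients, by a rule that is the same
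for all of these families.

For $q\in\R^n$ and $I\subseteq[n]$, write $q(I):=\sum_{i\in I}q_i$.

\begin{defn}[\cite{And, Kam}]
\label{D: MV}
Let $h$ be an integer-valued submodular function on the subsets of $[n]$ with
$h(\emptyset)=0$. Suppose that
\begin{equation}
\label{EQ: Plucker}
h(Sj)+h(Sik)=\max\{\,h(Si)+h(Sjk),\ h(Sk)+h(Sij)\,\}
\end{equation}
for all $S\subseteq[n]$ and all $i<j<k$ outside $S$, where $Sik$ means $S\cup\{i,k\}$. Then
$$
Q:=\{q\in\R^n : q([n])=h([n]) \textrm{ and } q(I)\le h(I) \textrm{ for all } I\}
$$
is a \definition{Mirkovi\'c--Vilonen (MV) polytope}.
Let $\high(Q)$ be its largest vertex in lexicographic order.
Let $\low(Q)$ be its largest vertex in \definition{tail-lexicographic order},
which compares the last coordinates first.
\end{defn}

The \definition{leading monomial} of a polynomial is taken in tail-lexicographic order.
The \definition{Newton polytope} $\Newton(f)$ is the convex hull of the exponents of $f$.

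\begin{thm}
\label{T: main}
Let $f$ be a Schubert polynomial, a key polynomial, a Demazure atom, a top Lascoux
polynomial, or a top Grothendieck polynomial. If the leading term of $f$ is $c\,x^\mu$, then
$$
f=c\sum_{Q}x^{\high(Q)},
$$
where the sum is over all MV polytopes $Q\subseteq\Newton(f)$ with $\low(Q)=\mu$.
\end{thm}

\begin{exa}
Take $f=\fS_{[1,3,2,5,4]}=(x_1+x_2)(x_1+x_2+x_3+x_4)$, so $\mu=0101$.
Four MV polytopes have $\low(Q)=0101$ and $\high(Q)=1100$.
Two of them have a vertex with a negative coordinate. The other two are
$$
\mathrm{conv}\{0101,\,0110,\,0200,\,1100\}
\quad\textrm{and}\quad
\mathrm{conv}\{0101,\,0110,\,1001,\,1010,\,1100\}.
$$
Both lie in $\Newton(f)$, and the coefficient of $x_1x_2$ is $2$.
\end{exa}

The proof and its consequences give the following results.
\begin{enumerate}
\item Every $\topGro_w$ is a multiple of the character of a cyclic module with
explicit defining relations (see \S\ref{S: top Gro}).
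\item Lusztig's semicanonical basis induces a basis of each of these modules, and of
each Kra\'skiewicz--Pragacz module (see \S\ref{S: polyhedra}--\S\ref{S: top Gro}).
\item The polynomials $\fS_w$ and $\topGro_w/c$ count the lattice points of explicit
convex polytopes in $\R^{\binom n2}$ (see \S\ref{S: lattice}).
\item Between any two of these polynomials, a containment of Newton polytopes forces
an inequality of all coefficients (see \S\ref{S: lattice}).
\item If $v$ is dominant, then $c_{u,v}^w$ counts MV polytopes in an intersection of
two polytopes (see \S\ref{S: structure constants}).
\end{enumerate}

For Schur polynomials, Theorem~\ref{T: main} is Anderson's weight multiplicity
formula~\cite{And}. For key polynomials, it corresponds to the description of
opposite Demazure crystals by Naito and Sagaki~\cite{NS}.
The main new cases are $\fS_w$, $\topLas_\alpha$ and $\topGro_w$.
Sanchez~\cite{San} showed that $\Newton(\fS_w)$ is itself an MV polytope.
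Lattice point formulas for Schubert polynomials in other coordinates can be found in,
or deduced from, \cite{LMS, Fuj, PS}.
Our proof builds on Watanabe's presentation of Kra\'skiewicz--Pragacz
modules~\cite{Wat1}, on the torsion pair method of Baumann, Kamnitzer and
Tingley~\cite{BKT}, and on the recursion for $\topGro_w$ of Pechenik, Speyer and
Weigandt~\cite{PSW}.

We do not obtain a positive rule for all $c_{u,v}^w$, which remains the central
problem in this area; see~\cite{Yu2} for recent progress.
We also do not treat the intermediate degrees of $\fG_w$.

The paper is organized as follows.
In \S\ref{S: Background}, we state the results that we use.
In \S\ref{S: polyhedra}, we attach a module to any polyhedron and compute its character.
In \S\ref{S: Schubert}, we prove Theorem~\ref{T: main} for Schubert and top Lascoux
polynomials, and in \S\ref{S: top Gro}, we prove the remaining cases.
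The applications are in \S\ref{S: lattice} and \S\ref{S: structure constants}.

\section{Background}
\label{S: Background}

Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\Z^n$, and put
$\rho:=(n-1,\dots,1,0)$. For $i<j$, let $\alpha_{ij}:=\epsilon_i-\epsilon_j$.
Let $\Gamma$ be the monoid generated by the $\alpha_{ij}$.
A permutation $y\in S_n$ acts on $\Z^n$ by $(y\nu)_{y(i)}=\nu_i$.
We write $f\le g$ if $g-f$ has nonnegative coefficients.

\subsection{The polynomials}

We use the following operators on Laurent polynomials:
$$
\partial_i(f):=\frac{f-s_if}{x_i-x_{i+1}},\qquad
\pi_i(f):=\partial_i(x_if),\qquad
\opi_i(f):=\pi_i(f)-f=x_{i+1}\partial_i(f).
$$
For a reduced word $y=s_{i_1}\cdots s_{i_\ell}$, set $\pi_y:=\pi_{i_1}\cdots\pi_{i_\ell}$
and $\opi_y:=\opi_{i_1}\cdots\opi_{i_\ell}$.
Suppose $\nu$ is a partition and $y$ is the shortest permutation with $y\nu=\alpha$.
Then $\pi_y(x^\nu)$ is the \definition{key polynomial} of $\alpha$, and $\opi_y(x^\nu)$ is
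its \definition{Demazure atom}.

Let $\invcode(w)_i:=|\{j>i: w(j)<w(i)\}|$.
The permutation $w$ is \definition{dominant} if $\invcode(w)$ is a partition, or
equivalently if $w$ avoids $132$. We use the sign convention
\begin{equation}
\label{EQ: Grothendieck}
\fG_w:=\begin{cases}
x^{\invcode(w)} & \textrm{if $w$ is dominant,}\\
\partial_i\big((1+x_{i+1})\fG_{ws_i}\big) & \textrm{if $w(i)<w(i+1)$.}
\end{cases}
\end{equation}
The lowest and highest degree components of $\fG_w$ are $\fS_w$ and $\topGro_w$.

For a weak composition $\alpha$ with distinct positive entries,
$\topLas_\alpha:=x^\alpha$ if $\alpha$ is a partition, and
$\topLas_\alpha:=x_ix_{i+1}\partial_i(\topLas_{s_i\alpha})$ if $\alpha_i<\alpha_{i+1}$.
Every other top Lascoux polynomial is a multiple of one of these~\cite{PY}.
Let $r_{m,n}(q):=(m-q_n,\dots,m-q_1)$, and let $r_{m,n}$ act on polynomials through
their exponents.

\begin{thm}[\cite{Yu}]
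\label{T: Yu}
For each such $\alpha$, there are $m$, $n$ and $w$ with
$\fS_w\in\Z[x_1,\dots,x_n]$ and $\topLas_\alpha=r_{m,n}(\fS_w)$.
\end{thm}

Given $w\in S_n$, cut $[n]$ into maximal intervals $B_1<\dots<B_p$ whose elements appear
in decreasing order in the one-line notation of $w$.
We call these the \definition{blocks} of $w$.
The permutation $w$ is \definition{inverse fireworks} if the minima of its blocks
appear in increasing order.
Let $\LIS_i(w)$ be the length of the longest increasing subsequence of $w$ that starts
in position $i$.

\begin{thm}[\cite{PSW}]
\label{T: PSW}
Let $w\in S_n$. The degree of $\fG_w$ is $\sum_{i=1}^n(n+1-i-\LIS_i(w))$.
Moreover, $\topGro_w$ is a positive integer multiple of $\topGro_{w'}$ for some inverse
fireworks $w'\in S_n$.
\end{thm}

\subsection{Cyclic modules}

Let $\fn$ be the Lie algebra of strictly upper triangular $n\times n$ matrices, with
basis $e_{ij}$ for $i<j$. Its enveloping algebra
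$\cU=\bigoplus_{\beta\in\Gamma}\cU_\beta$ is graded by giving $e_{ij}$ the weight
$\alpha_{ij}$. Our $\cU$-modules are graded by $\Z^n$, and
$\ch M:=\sum_\nu\dim(M_\nu)x^\nu$.
If $M\neq0$ is finite-dimensional and generated by a vector of weight $\mu$, then all
its weights lie in $\mu+\Gamma$, and the leading term of $\ch M$ is $x^\mu$.

For $w\in S_n$ and $k\in[n]$, let $C_k:=\{r<k: w(r)>w(k)\}$.
These sets are the columns of the Rothe diagram.
The \definition{Kra\'skiewicz--Pragacz module} $\cS_w$ is the submodule of
$\bigotimes_k\bigwedge^{|C_k|}\C^n$ generated by
$v_w:=\bigotimes_k\bigwedge_{r\in C_k}\epsilon_r$.
This vector has weight $\invcode(w)$. Put
$$
m_{ij}(w):=|\{k>j: w(i)<w(k)<w(j)\}|.
$$

\begin{thm}[\cite{KP, Wat1}]
\label{T: KP}
We have $\ch\cS_w=\fS_w$. The annihilator of $v_w$ in $\cU$ is the left ideal generated
by the elements $e_{ij}^{m_{ij}(w)+1}$ for $i<j$.
\end{thm}

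\subsection{MV polytopes and the semicanonical basis}

The function $h$ in Definition~\ref{D: MV} is the support function
$h_Q(I)=\max_{q\in Q}q(I)$. As for any submodular function, $Q-\low(Q)$ and
$\high(Q)-Q$ lie in the real cone spanned by $\Gamma$.
Also, $Q\times\{0\}$ is an MV polytope if and only if $Q$ is one, because
\eqref{EQ: Plucker} for $k=n+1$ reduces to submodularity.
So Theorem~\ref{T: main} does not depend on the number of variables.

Let $\Pi$ be the preprojective algebra of type $A_{n-1}$.
A $\Pi$-module $X$ consists of vector spaces $X_1,\dots,X_{n-1}$ and maps
$a_i\colon X_i\to X_{i+1}$ and $a_i^*\colon X_{i+1}\to X_i$ that satisfy
$a_i^*a_i=a_{i-1}a_{i-1}^*$, where undefined maps are zero.
Set $\dim X:=\sum_i\dim(X_i)\,\alpha_{i,i+1}\in\Gamma$.
Let $\Lambda_\gamma$ be the variety of module structures of dimension $\gamma$ on a
fixed graded vector space. By a \definition{component}, we mean an irreducible component
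of some $\Lambda_\gamma$.

\begin{thm}[\cite{Lus1, Lus2}]
\label{T: Lusztig}
The space $\cU_\gamma$ can be identified with a space of isomorphism-invariant
constructible functions on $\Lambda_\gamma$ so that the following hold.
\begin{itemize}
\item For $g'\in\cU_\beta$, the value $(gg')(X)$ is the integral of $g(X/Y)\,g'(Y)$, with
respect to Euler characteristic, over the submodules $Y\subseteq X$ of dimension $\beta$.
\item The space $\cU_\gamma$ has a basis $\{b_Z\}$ indexed by the components of
$\Lambda_\gamma$. The function $b_Z$ is generically $1$ on $Z$ and generically $0$ on
every other component.
\end{itemize}
\end{thm}

The $b_Z$ form the \definition{semicanonical basis}.
The coefficient of $b_Z$ in an element of $\cU_\gamma$ is its generic value on $Z$.
For a component $Z$, let $\Pol(Z)$ be the convex hull of the dimensions of the
submodules of a general $X\in Z$.

\begin{thm}[{\cite{BK}; see also~\cite[\S1]{BKT}}]
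\label{T: BK}
The map $Z\mapsto\Pol(Z)$ is a bijection from the components of $\Lambda_\gamma$ to the
MV polytopes $Q$ with $\low(Q)=0$ and $\high(Q)=\gamma$.
\end{thm}

\section{The module of a polyhedron}
\label{S: polyhedra}

This section computes the character of the largest cyclic module whose weights stay
inside a given polyhedron.

\subsection{One inequality}

Fix a linear function $\theta\colon\R^n\to\R$. For a $\Pi$-module $X$, write $\theta(X)$
for $\theta(\dim X)$, and let $h_\theta(X)$ be the maximum of $\theta(Y)$ over all
submodules $Y$. Since
$$
\theta(Y\cap Y')+\theta(Y+Y')=\theta(Y)+\theta(Y'),
$$
the submodules attaining the maximum are closed under intersection.
Let $X_+$ be the smallest one.
Both $h_\theta(X)$ and $\dim X_+$ are constant for general $X$ in a component $Z$.
We denote these values by $h_\theta(Z)$ and $\beta(Z)$.

The following lemma is a case of the decomposition of components along a torsion pair
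in~\cite[\S4]{BKT}. We include a proof.

\begin{lemma}
\label{L: split}
For each component $Z$, there are components $Z_+$ and $Z_-$ such that, for general
$X\in Z$, the modules $X_+$ and $X/X_+$ are general in $Z_+$ and $Z_-$.
The pair $(Z_+,Z_-)$ determines $Z$.
\end{lemma}

\begin{proof}
Say $Z\subseteq\Lambda_\gamma$ and $\beta(Z)=\beta$. Define
$$
\mathcal T:=\{T\in\Lambda_\beta: T_+=T\},\qquad
\mathcal F:=\{F\in\Lambda_{\gamma-\beta}: F_+=0\}.
$$
These sets are open, since having a submodule of a given dimension is a closed condition.
Take $T\in\mathcal T$ and $F\in\mathcal F$.
Every nonzero quotient of $T$ has $\theta>0$, and every submodule of $F$ has $\theta\le0$.
Hence $\Hom_\Pi(T,F)=0$.

Suppose $X$ has submodule $T$ and quotient $F$. For any submodule $Y\subseteq X$,
$$
\theta(Y)=\theta(Y\cap T)+\theta\big((Y+T)/T\big)\le\theta(T),
$$
and equality forces $Y\supseteq T$. Thus $X_+=T$.
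Conversely, if $\dim X_+=\beta$, then $X_+\in\mathcal T$ and $X/X_+\in\mathcal F$.

A module structure on $T\oplus F$ with submodule $T$ and quotient $F$ is given by its
off-diagonal blocks. The relations of $\Pi$ say that these blocks lie in the kernel of a
linear map
$$
\bigoplus_{|i-j|=1}\Hom(F_i,T_j)\longrightarrow\bigoplus_i\Hom(F_i,T_i).
$$
Under the trace pairing, the kernel of the transposed map is $\Hom_\Pi(T,F)=0$.
So the map is always surjective, and its kernels form a vector bundle $E_0$ over
$\mathcal T\times\mathcal F$.

Let $H$ be the group of graded automorphisms of the underlying vector space, and let $H'$
be the stabilizer of the subspace $T$. Both groups are connected.
Therefore the irreducible components of $E:=H\times_{H'}E_0$ correspond to those of
$\mathcal T\times\mathcal F$.
The natural map $E\to\Lambda_\gamma$ has image $\{X:\dim X_+=\beta\}$.
This set contains a dense subset of the component $Z$.
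So $Z$ is the closure of the image of an irreducible component of $E$.
That component lies over an open subset of a product $Z_+\times Z_-$, surjects onto it in
the chart $E_0$, and is determined by it. Both claims follow.
\end{proof}

\begin{prop}
\label{P: half space}
For $m\in\R$, the left ideal
$J:=\sum_{\theta(\beta)>m}\cU\,\cU_\beta$ is spanned by the $b_Z$ with $h_\theta(Z)>m$.
\end{prop}

\begin{proof}
An element of $\cU\,\cU_\beta$ vanishes on every module that has no submodule of
dimension $\beta$. If $\theta(\beta)>m$, its generic value on a component with
$h_\theta(Z)\le m$ is therefore zero. So $J$ lies in the stated span.

For the converse, fix $\gamma$. Say that a component $Z'$ of $\Lambda_\gamma$
\emph{precedes} $Z$ if $h_\theta(Z')>h_\theta(Z)$, or if $h_\theta(Z')=h_\theta(Z)$ and
$\beta(Z)-\beta(Z')$ is a nonzero element of $\Gamma$. This is a strict partial order.

Suppose $h_\theta(Z)>m$. Since $\theta(\beta(Z))=h_\theta(Z)$, the product
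$g:=b_{Z_-}b_{Z_+}$ lies in $J$.
Assume that $g$ is generically nonzero on a component $Z'$ that does not precede $Z$.
A general $X\in Z'$ then has a submodule $Y$ of dimension $\beta(Z)$.
It follows that $h_\theta(Z')=h_\theta(Z)$, so $X_+\subseteq Y$.
As $Z'$ does not precede $Z$, we must have $Y=X_+$. Hence $Y$ is unique, and
$$
g(X)=b_{Z_-}(X/X_+)\;b_{Z_+}(X_+).
$$
By Lemma~\ref{L: split}, this is $0$ unless $Z'=Z$. The same computation shows that the
generic value of $g$ on $Z$ is $1$.
Thus $g-b_Z$ is a combination of $b_{Z'}$ with $Z'$ preceding $Z$.
All such $Z'$ have $h_\theta(Z')>m$, so $b_Z\in J$ by induction.
\end{proof}

\subsection{Several inequalities}

A \definition{polyhedron} is a finite intersection of closed half-spaces in $\R^n$.

\begin{defn}
For a polyhedron $P$ and $\mu\in\Z^n$, define
$$
J_{P,\mu}:=\sum_{\mu+\beta\notin P}\cU\,\cU_\beta,\qquad
M_{P,\mu}:=\cU/J_{P,\mu},\qquad
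F_{P,\mu}:=\sum_{Q}x^{\high(Q)}.
$$
The generator $1\in M_{P,\mu}$ has weight $\mu$.
The last sum is over the MV polytopes $Q\subseteq P$ with $\low(Q)=\mu$.
\end{defn}

\begin{thm}
\label{T: polyhedron}
The ideal $J_{P,\mu}$ is spanned by the $b_Z$ with $\mu+\Pol(Z)\not\subseteq P$.
The remaining $b_Z$ form a basis of $M_{P,\mu}$, and $\ch M_{P,\mu}=F_{P,\mu}$.
\end{thm}

\begin{proof}
Write $P-\mu$ as the set where $\theta_a\le m_a$ for finitely many indices $a$.
Then $J_{P,\mu}$ is the sum of the ideals in Proposition~\ref{P: half space} for the
pairs $(\theta_a,m_a)$.
So it is spanned by the $b_Z$ with $h_{\theta_a}(Z)>m_a$ for some $a$.
This condition says that $\mu+\Pol(Z)\not\subseteq P$.
Theorem~\ref{T: BK} now gives the character.
\end{proof}

We use the theorem through the following criterion.

\begin{prop}
\label{P: criterion}
Let $M=\cU v$ be a nonzero finite-dimensional module, where $v$ has weight $\mu$.
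Let $f:=\ch M$ and $P:=\Newton(f)$.
\begin{enumerate}
\item We have $f\le F_{P,\mu}$.
\item Suppose $\Ann(v)$ is generated by elements $e_{ij}^{m_{ij}+1}$, for $(i,j)$ in some
set $E$. Suppose that for each $(i,j)\in E$ there is a set $I_{ij}$, containing $i$ but
not $j$, such that all weights $q$ of $M$ satisfy
\begin{equation}
\label{EQ: inequalities}
(q-\mu)(I_{ij})\le m_{ij}.
\end{equation}
Let $P'$ be the polyhedron defined by~\eqref{EQ: inequalities}.
Then $\Ann(v)=J_{P,\mu}=J_{P',\mu}$ and $f=F_{P,\mu}=F_{P',\mu}$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\mu+\beta\notin P$, then $\cU_\beta v=0$. Hence $J_{P,\mu}\subseteq\Ann(v)$, and (1)
follows from Theorem~\ref{T: polyhedron}.
In (2), we have $P\subseteq P'$, so $J_{P',\mu}\subseteq J_{P,\mu}$.
The point $\mu+(m_{ij}+1)\alpha_{ij}$ violates~\eqref{EQ: inequalities}, so
$e_{ij}^{m_{ij}+1}\in J_{P',\mu}$. Thus $\Ann(v)\subseteq J_{P',\mu}$, and the three
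ideals agree.
\end{proof}

\begin{exa}
The inequality in (1) can be strict, even for flagged Weyl modules.
The diagram with columns $\{2\}$ and $\{1,3\}$ has character
$f=x_1(x_1+x_2)(x_2+x_3)$. Its Newton polytope is a parallelogram.
The diagonal from $111$ to $210$ cuts it into two triangles, and both are MV polytopes.
So $F_{P,\mu}=f+x_1^2x_2$.
\end{exa}

\section{Schubert polynomials and top Lascoux polynomials}
\label{S: Schubert}

For $w\in S_n$ and $i<j$, define
\begin{equation}
\label{EQ: I Schubert}
I_{ij}(w):=\{r\ge i: w(r)\ge w(i)\}\setminus\{j\}.
\end{equation}
This set contains $i$ but not $j$.

\begin{lemma}
\label{L: Schubert inequality}
Every weight $q$ of $\cS_w$ satisfies $(q-\invcode(w))(I_{ij}(w))\le m_{ij}(w)$.
\end{lemma}

\begin{proof}
Write $I:=I_{ij}(w)$.
The weight $q$ is the sum of the indicator vectors of sets $R_1,\dots,R_n$, where $R_k$
is obtained from $C_k$ by repeatedly replacing an element by a smaller one.
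Thus $|R_k|=|C_k|$ and $|R_k\cap[p]|\ge|C_k\cap[p]|$ for all $p$.
So there is a bijection $\sigma\colon C_k\setminus R_k\to R_k\setminus C_k$ with
$\sigma(r')<r'$ for all $r'$.
The difference $|R_k\cap I|-|C_k\cap I|$ is at most the number of $r'$ with
$r'\notin I$ and $\sigma(r')\in I$.

Take such an $r'$, and let $r:=\sigma(r')$.
We have $r<r'<k$, with $r\notin C_k$ and $r'\in C_k$. Since $r\in I$, this gives
$$
i\le r<r'<k\qquad\textrm{and}\qquad w(i)\le w(r)<w(k)<w(r').
$$
As $r'\notin I$, we conclude that $r'=j$.
So the difference is at most $1$, and it is positive only if $k>j$ and $w(i)<w(k)<w(j)$.
Summing over $k$ proves the lemma.
\end{proof}

\begin{thm}
\label{T: Schubert}
Let $w\in S_n$, $P:=\Newton(\fS_w)$ and $\mu:=\invcode(w)$.
Then $\cS_w\cong M_{P,\mu}$ and $\fS_w=F_{P,\mu}$.
The vectors $b_Zv_w$ with $\mu+\Pol(Z)\subseteq P$ form a basis of $\cS_w$, and all
other $b_Zv_w$ are zero.
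\end{thm}

\begin{proof}
By Theorem~\ref{T: KP} and Lemma~\ref{L: Schubert inequality}, we may apply
Proposition~\ref{P: criterion}(2). The basis comes from Theorem~\ref{T: polyhedron}.
\end{proof}

Next, we check that counting MV polytopes commutes with the reverse complement.

\begin{lemma}
\label{L: reverse}
Let $r:=r_{m,n}$. If $Q$ is an MV polytope, then so is $r(Q)$, and $r$ preserves $\low$
and $\high$. Hence $F_{r(P),r(\mu)}=r(F_{P,\mu})$.
\end{lemma}

\begin{proof}
Let $I^*:=\{n+1-i: i\in I\}$. Then
$$
h_{r(Q)}(I)=m|I|-h_Q([n])+h_Q([n]\setminus I^*).
$$
Submodularity and the relations~\eqref{EQ: Plucker} are preserved by complementing
subsets, by reversing $[n]$, and by adding an affine function of $|I|$.
So $r(Q)$ is an MV polytope.
The linear part of $r$ permutes the $\alpha_{ij}$, so $r$ preserves $\low$ and $\high$.
\end{proof}

\begin{cor}
Theorem~\ref{T: main} holds for top Lascoux polynomials.
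\end{cor}

\begin{proof}
Combine Theorems~\ref{T: Yu} and~\ref{T: Schubert} with Lemma~\ref{L: reverse}.
The support of $r(\fS_w)$ lies in $r(\mu)+\Gamma$, so its leading monomial is $x^{r(\mu)}$.
\end{proof}

\section{Key polynomials, atoms and top Grothendieck polynomials}
\label{S: top Gro}

These three families come from sections of line bundles on Schubert varieties.
We first give a presentation of the dual modules. For Demazure modules, presentations of
this kind go back to Joseph and Polo~\cite{Pol}.

\subsection{Sections on a Schubert variety}

For $y\in S_n$, let
$$
\Phi(y):=\{(i,j): i<j,\ y^{-1}(i)>y^{-1}(j)\}.
$$
This is a transitive relation on $[n]$.
A pair $(i,j)\in\Phi(y)$ is a \definition{cover} if there is no $r$ with
$(i,r),(r,j)\in\Phi(y)$.
The permutations covered by $y$ in Bruhat order are the $t_{ij}y$ with $(i,j)$ a cover,
where $t_{ij}$ is a transposition.

\begin{defn}
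Let $y\in S_n$, $\nu\in\Z^n$ and $\delta\in\{0,1\}$. Put $\mu:=y\nu$.
Let $E$ consist of the covers together with the pairs $i<j$ outside $\Phi(y)$. Set
$$
m_{ij}:=\begin{cases}
\mu_j-\mu_i-\delta & \textrm{if $(i,j)$ is a cover,}\\
0 & \textrm{if $(i,j)\notin\Phi(y)$.}
\end{cases}
$$
Let $M(y,\nu,\delta)$ be generated by a vector $v$ of weight $\mu$, subject to
$e_{ij}^{m_{ij}+1}v=0$ for $(i,j)\in E$. It is zero if some $m_{ij}<0$.
\end{defn}

For $(i,j)\in E$, define
\begin{equation}
\label{EQ: I y}
I_{ij}:=\big(\{i\}\cup\{r:(i,r)\in\Phi(y)\}\big)\setminus\{j\}.
\end{equation}

\begin{lemma}
\label{L: y inequality}
Every weight $q$ of $M(y,\nu,\delta)$ satisfies $(q-\mu)(I_{ij})\le m_{ij}$ for all
$(i,j)\in E$.
\end{lemma}

\begin{proof}
Take a Poincar\'e--Birkhoff--Witt basis in which the pairs outside $\Phi(y)$ come last.
If $(i,j)$ is a cover, put it just before them.
Then the module is spanned by monomials in the $e_{rr'}$ with $(r,r')\in\Phi(y)$, applied
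to $v$, in which $e_{ij}$ has exponent at most $m_{ij}$.

Suppose $(r,r')\in\Phi(y)$ and $\alpha_{rr'}(I_{ij})>0$.
Then $r\in I_{ij}$ and $r'\notin I_{ij}$.
Transitivity gives $(i,r')\in\Phi(y)$, so $r'=j$.
This is impossible if $(i,j)\notin\Phi(y)$, and it forces $r=i$ if $(i,j)$ is a cover.
The inequality follows.
\end{proof}

Let $G:=\mathrm{GL}_n(\C)$, with upper triangular subgroup $B$ and unitriangular subgroup
$U$. The Schubert variety $X_y$ is the closure of the cell $UyB/B$.
It is normal, and the complement $\partial X_y$ of the cell is the union of the divisors
$X_{t_{ij}y}$ over all covers $(i,j)$~\cite{BrK}.
Let $L_\nu$ be the line bundle on $G/B$ whose sections are the functions with
$s(gb)=\nu(b)s(g)$ for $b\in B$.
Let $\cI^1$ be the ideal sheaf of $\partial X_y$, and let $\cI^0:=\cO_{X_y}$.

\begin{prop}
\label{P: sections}
The module $M(y,\nu,\delta)$ is finite-dimensional, and it has the same character as the
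dual of $H^0(X_y,L_\nu\otimes\cI^\delta)$.
\end{prop}

\begin{proof}
Let $x_{ij}(t):=1+te_{ij}$, and let $\cU$ act on $\C[U]$ by differentiating right
translation. The pairing $\langle\phi,g\rangle:=(g\phi)(1)$ identifies $\C[U]$ with the
graded dual of $\cU$. A function $\phi$ vanishes on the left ideal $\cU e_{ij}^{m+1}$
exactly when $e_{ij}^{m+1}\phi=0$. So the graded dual of $M(y,\nu,\delta)$ is
\begin{equation}
\label{EQ: degree bounds}
\{\phi\in\C[U]:\ \deg_t\phi(u\,x_{ij}(t))\le m_{ij}
\textrm{ for all $u\in U$ and $(i,j)\in E$}\}.
\end{equation}

The stabilizer of $yB$ in $U$ is generated by the $x_{ij}(t)$ with $(i,j)\notin\Phi(y)$.
Hence $\phi(u):=s(uy)$ identifies the sections $s$ of $L_\nu$ over the cell with the
functions that satisfy the conditions in~\eqref{EQ: degree bounds} for these pairs.
A function dual to $\cU_\beta$ corresponds to a section of weight $-\mu-\beta$.

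Now let $(i,j)$ be a cover. In rows and columns $i,j$, we have
$$
\begin{pmatrix}1&t\\0&1\end{pmatrix}
=g(t^{-1})\begin{pmatrix}t^{-1}&0\\1&t\end{pmatrix},
\qquad\textrm{where}\qquad
g(\tau):=\begin{pmatrix}0&1\\-1&\tau\end{pmatrix}.
$$
The lower triangular factor lies in $yBy^{-1}$, because $(i,j)\in\Phi(y)$. Therefore
\begin{equation}
\label{EQ: curve}
s(u\,g(\tau)\,y)=\tau^{\mu_j-\mu_i}\,\phi(u\,x_{ij}(\tau^{-1})).
\end{equation}
The curve $\tau\mapsto u\,g(\tau)\,yB$ lies in the cell for $\tau\ne0$.
At $\tau=0$ it passes through $u\,t_{ij}yB$.
For general $u$, this is a general point of the divisor $X_{t_{ij}y}$, and $X_y$ is smooth
there by normality.
So, for $s\ne0$, the order of~\eqref{EQ: curve} at $\tau=0$ is a positive multiple of the
order of $s$ along that divisor.

Thus $s$ has order at least $\delta$ along $X_{t_{ij}y}$ if and only if
$\deg_t\phi(u\,x_{ij}(t))\le\mu_j-\mu_i-\delta$ for general $u$, and hence for all $u$.
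Since $X_y$ is normal, \eqref{EQ: degree bounds} is the space
$H^0(X_y,L_\nu\otimes\cI^\delta)$. It is finite-dimensional because $X_y$ is projective.
\end{proof}

\begin{prop}
\label{P: characters}
\hfill
\begin{enumerate}
\item If $\nu$ is weakly decreasing, then $\ch M(y,\nu,0)=\pi_y(x^\nu)$.
\item Suppose $\lambda:=\nu+\rho$ is weakly decreasing, and $y$ is the shortest element
of its coset modulo the stabilizer of $\lambda$. Then $\ch M(y,\nu,1)=\opi_y(x^\nu)$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from Proposition~\ref{P: sections} and the Demazure character formula.

For (2), let $p\colon\widetilde X\to X_y$ be the Bott--Samelson resolution for a reduced
word $y=s_{i_1}\cdots s_{i_\ell}$. We use three standard facts~\cite[Chapters 2--3]{BrK}.
\begin{itemize}
\item The set $D:=p^{-1}(\partial X_y)$ is a simple normal crossing divisor with $\ell$
components. Their intersections are the Bott--Samelson varieties of the subwords.
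\item On the Bott--Samelson variety of any word $(j_1,\dots,j_k)$, and for any $\nu$, the
dual of the equivariant Euler characteristic of $L_\nu$ is
$\pi_{j_1}\cdots\pi_{j_k}(x^\nu)$.
\item The canonical bundle $\omega$ of $\widetilde X$ is isomorphic to $p^*L_{-\rho}(-D)$.
\end{itemize}
By the first two facts and inclusion--exclusion, the dual Euler characteristic of
$p^*L_\nu(-D)$ is
$$
(\pi_{i_1}-1)\cdots(\pi_{i_\ell}-1)(x^\nu)=\opi_y(x^\nu).
$$
By the third, $p^*L_\nu(-D)\cong\omega\otimes p^*L_\lambda$.
The bundle $L_\lambda$ is pulled back from an ample bundle on the partial flag variety of
$\lambda$. By our assumption on $y$, the variety $\widetilde X$ maps birationally onto its
image there. So $p^*L_\lambda$ is nef and big.
The Kawamata--Viehweg theorem~\cite[Theorem 4.3.1]{Laz} shows that
$\omega\otimes p^*L_\lambda$ has no higher cohomology.
Finally, $p_*\cO(-D)=\cI^1$, because $X_y$ is normal.
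Proposition~\ref{P: sections} finishes the proof.
\end{proof}

\begin{cor}
\label{C: keys}
If $M(y,\nu,\delta)\neq0$ has character $f$, then
$M(y,\nu,\delta)\cong M_{\Newton(f),\,y\nu}$ and $f=F_{\Newton(f),\,y\nu}$.
In particular, Theorem~\ref{T: main} holds for key polynomials and Demazure atoms.
\end{cor}

\begin{proof}
The first claim follows from Lemma~\ref{L: y inequality} and
Proposition~\ref{P: criterion}(2).
If $\nu$ is a partition, then $\nu+\rho$ has trivial stabilizer, so both parts of
Proposition~\ref{P: characters} apply.
\end{proof}

\subsection{Top Grothendieck polynomials}

Let $w\in S_n$ be inverse fireworks, with blocks $B_1<\dots<B_p$.
Define $t_i$ by $w(i)\in B_{t_i}$, and set
$$
\mu_i:=n-i-p+t_i,\qquad
\Phi_w:=\{(i,j): i<j,\ t_i<t_j,\ \textrm{and } t_k=t_j\textrm{ for some }k>j\}.
$$

\begin{thm}
\label{T: top Gro}
Let $\widehat{\cS}_w$ be the module generated by a vector $v$ of weight $\mu$, subject to
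$$
e_{ij}v=0\quad\textrm{for }(i,j)\notin\Phi_w,\qquad\qquad
e_{ij}^{\,t_j-t_i}v=0\quad\textrm{for covers }(i,j)\textrm{ of }\Phi_w.
$$
Then $\ch\widehat{\cS}_w=\topGro_w$.
Moreover, for $P:=\Newton(\topGro_w)$, we have $\widehat{\cS}_w\cong M_{P,\mu}$ and
$\topGro_w=F_{P,\mu}$.
\end{thm}

\begin{proof}
Following~\cite{PSW}, we compare $w$ with a valley permutation.
Let $z$ list the numbers that are not block minima in decreasing order, followed by the
block minima in increasing order.
Then $z$ avoids $132$, so $\fG_z=x^\lambda$ for the partition $\lambda:=\invcode(z)$.

In both $w$ and $z$, each block appears in decreasing order, and the minima appear in
increasing order. So in both, the longest increasing subsequence that starts at an element
of $B_t$ has length $p-t+1$. By Theorem~\ref{T: PSW},
$$
\deg\fG_w=\deg\fG_z=|\lambda|.
$$

Consider values $a<b$. In $z$, the value $a$ precedes $b$ exactly when $b$ is a block
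minimum. In that case $a$ also precedes $b$ in $w$, since $a$ appears no later than the
minimum of its own, earlier, block.
Hence $w\le z$ in right weak order.
Write $z=wy$ with $\ell(z)=\ell(w)+\ell(y)$, and take a reduced word
$y=s_{i_1}\cdots s_{i_\ell}$.

Apply~\eqref{EQ: Grothendieck} $\ell$ times and extract the terms of degree $|\lambda|$.
This gives
$$
\topGro_w=N_{i_1}\cdots N_{i_\ell}(x^\lambda),
\qquad\textrm{where } N_i(f):=\partial_i(x_{i+1}f).
$$
The monomial $x_{i+1}x^\rho$ is symmetric in $x_i$ and $x_{i+1}$.
So $N_i(x^\rho f)=x^\rho x_{i+1}\partial_i(f)=x^\rho\,\opi_i(f)$. With
$\nu:=\lambda-\rho$, we obtain
$$
\topGro_w=x^\rho\,\opi_y(x^\nu).
$$
If $ys_i<y$, then $zs_i<z$, and so $\lambda_i>\lambda_{i+1}$.
Thus $y$ satisfies the hypothesis of Proposition~\ref{P: characters}(2), and
$\topGro_w=x^\rho\ch M(y,\nu,1)$.

It remains to identify this module.
Suppose $z(k)\in B_t$. The entries to the right of $z(k)$ that are larger than $z(k)$ are
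the minima of $B_{t+1},\dots,B_p$.
So $\nu_k=\lambda_k-(n-k)=t-p$.
Since $y^{-1}=z^{-1}w$, we get $(y\nu)_i=t_i-p$. Hence $\rho+y\nu=\mu$, and
$m_{ij}+1=t_j-t_i$ for a cover $(i,j)$.

A pair $i<j$ lies in $\Phi(y)$ exactly when $w(i)$ and $w(j)$ appear in opposite orders in
$w$ and $z$. By the above, this means that $w(i)<w(j)$ and $w(j)$ is not a block minimum.
Thus $\Phi(y)=\Phi_w$.
So $\widehat{\cS}_w$ is $M(y,\nu,1)$ with its weights shifted by $\rho$.
The last claim follows from Corollary~\ref{C: keys}.
\end{proof}

By Theorem~\ref{T: PSW}, every top Grothendieck polynomial is a multiple of one treated in
Theorem~\ref{T: top Gro}. This completes the proof of Theorem~\ref{T: main}.

\begin{exa}
Let $w=[2,1,5,3,4]$. Its blocks are $\{1,2\}$, $\{3\}$ and $\{4,5\}$.
So $t=(1,1,3,2,3)$, $\mu=(2,1,2,0,0)$ and $\Phi_w=\{(1,3),(2,3)\}$.
The module $\widehat{\cS}_w$ has basis $v$, $e_{23}v$, $e_{13}v$, and
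$$
\topGro_w=x_1^2x_2x_3\,(x_3+x_2+x_1).
$$
Its Newton polytope is a triangle. The three MV polytopes are a vertex, an edge, and the
whole triangle. The top Lascoux polynomial with the same leading monomial is
$\topLas_{(1,0,2)}=x_1^2x_2x_3\,(x_3+x_2)$. Its Newton polytope is that edge.
\end{exa}

\section{Lattice point formulas and comparisons}
\label{S: lattice}

MV polytopes have explicit coordinates, which turn Theorem~\ref{T: main} into a count of
integer arrays.

For $K=\{k_1<\dots<k_u\}\subseteq[n]$, a \definition{$K$-tableau} is an integer array
$(c_{pq})_{1\le p\le q\le u}$ with
$$
c_{pp}=k_p,\qquad c_{pq}\le c_{p,q+1},\qquad c_{pq}<c_{p+1,q}.
$$
For an array $a=(a_{ij})_{1\le i<j\le n}$ and a set $I$ with complement $K$, define
$$
h_a(I):=\sum_{j\in K}\sum_{i<j}a_{ij}\;-\;
\min_{c}\sum_{p<q}a_{c_{pq},\,c_{pq}+q-p},
$$
where the minimum is over all $K$-tableaux. This is a convex piecewise linear function of $a$.

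\begin{thm}[{\cite{BFZ, Kam}; see~\cite{Sai} for this form}]
\label{T: BFZ}
As $a$ ranges over the nonnegative integer arrays, $h_a$ ranges bijectively over the
support functions of the MV polytopes $Q$ with $\low(Q)=0$.
The polytope of $a$ has $\high(Q)=\sum_{i<j}a_{ij}\alpha_{ij}$.
\end{thm}

\begin{cor}
\label{C: lattice}
Let $f$ and the data $\mu$, $E$, $m_{ij}$, $I_{ij}$ be one of the following.
\begin{itemize}
\item $f=\fS_w$. Here $\mu=\invcode(w)$, the set $E$ consists of all pairs $i<j$,
$m_{ij}=m_{ij}(w)$, and $I_{ij}$ is given by~\eqref{EQ: I Schubert}.
\item $f=\topGro_w$ with $w$ inverse fireworks. Here $\mu$ is as in
Theorem~\ref{T: top Gro}. The set $E$ consists of the covers of $\Phi_w$, with
$m_{ij}=t_j-t_i-1$, and the pairs outside $\Phi_w$, with $m_{ij}=0$.
The set $I_{ij}$ is given by~\eqref{EQ: I y} with $\Phi(y)=\Phi_w$.
\end{itemize}
Then
$$
f=x^\mu\sum_a\ \prod_{i<j}(x_i/x_j)^{a_{ij}},
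$$
where the sum is over the lattice points of the convex polytope
$$
\{a\in\R_{\ge0}^{\binom n2}:\ h_a(I_{ij})\le m_{ij}\textrm{ for all }(i,j)\in E\}.
$$
\end{cor}

\begin{proof}
In both cases, Proposition~\ref{P: criterion}(2) gives $f=F_{P',\mu}$.
If $Q$ has support function $h_a$, then $\mu+Q\subseteq P'$ exactly when
$h_a(I_{ij})\le m_{ij}$ for all $(i,j)\in E$. Now apply Theorem~\ref{T: BFZ}.
The displayed set is a rational polyhedron that contains $0$ and has finitely many lattice
points, so it is bounded.
\end{proof}

\begin{exa}
Let $w=[1,4,3,2]$, so $\mu=(0,2,1,0)$.
The inequality for $(1,4)$ forces $a_{14}=a_{24}=a_{34}=0$. The others reduce to
$$
a_{12}\le2,\qquad a_{13}+a_{23}\le1,\qquad a_{13}+a_{23}-\min(a_{12},a_{23})\le0.
$$
So $a_{13}=0$, and $(a_{12},a_{23})$ is one of $(0,0)$, $(1,0)$, $(2,0)$, $(1,1)$, $(2,1)$.
We get
$$
\fS_w=x_2^2x_3+x_1x_2x_3+x_1^2x_3+x_1x_2^2+x_1^2x_2.
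$$
\end{exa}

Since one rule covers all the families, we can compare polynomials from different families
by comparing their Newton polytopes.

\begin{cor}
\label{C: compare}
Let $g$ be a polynomial in Theorem~\ref{T: main}, scaled to have leading term $x^\mu$.
Let $f$ be another such polynomial, or the character of any nonzero finite-dimensional
cyclic module, with leading term $x^\nu$. Then
$$
x^{\mu-\nu}f\le g\quad\Longleftrightarrow\quad
\Newton(f)-\nu\subseteq\Newton(g)-\mu.
$$
\end{cor}

\begin{proof}
The forward direction is clear.
For the converse, Theorem~\ref{T: main} and Proposition~\ref{P: criterion}(1) give
$$
x^{\mu-\nu}f\ \le\ F_{\Newton(f)+\mu-\nu,\ \mu}\ \le\ F_{\Newton(g),\,\mu}=g.\qedhere
$$
\end{proof}

\section{Structure constants with a dominant factor}
\label{S: structure constants}

Write $\fS_u\fS_v=\sum_wc_{u,v}^w\fS_w$ and $P_w:=\Newton(\fS_w)$.
Let $w_0$ be the longest element of $S_n$. Then $\invcode(w_0w)=\rho-\invcode(w)$.

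\begin{thm}[\cite{Wat1, Wat2}]
\label{T: Watanabe}
For $u,v,w\in S_n$, the number $c_{u,v}^w$ is the dimension of the space of
$\fn$-invariant linear functionals on $\cS_u\otimes\cS_v\otimes\cS_{w_0w}$ that vanish
outside weight $\rho$.
\end{thm}

The next result has the same form as Anderson's rule for tensor product
multiplicities~\cite{And}.

\begin{thm}
\label{T: dominant}
Let $u,v,w\in S_n$, and suppose $v$ is dominant with $\invcode(v)=\lambda$.
Then $c_{u,v}^w$ is the number of MV polytopes
$$
Q\subseteq(\lambda+P_u)\cap(\rho-P_{w_0w})
$$
with $\low(Q)=\lambda+\invcode(u)$ and $\high(Q)=\invcode(w)$.
\end{thm}

\begin{proof}
Put $\mu:=\lambda+\invcode(u)$ and $\gamma:=\invcode(w)-\mu$.
The module $\cS_v$ is one-dimensional, of weight $\lambda$.
So the functionals in Theorem~\ref{T: Watanabe} are the invariant pairings
$\langle\ ,\ \rangle$ between $\cS_u$ and $\cS_{w_0w}$ supported in total weight
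$\rho-\lambda$.

Let $S$ be the antipode of $\cU$. Such a pairing has the form
$$
\langle g\,v_u,\ g'v_{w_0w}\rangle=\psi(S(g')\,g)
$$
for a unique functional $\psi$ on $\cU$ supported on $\cU_\gamma$.
A functional $\psi$ arises in this way exactly when it vanishes on $\Ann(v_u)$ and on
$S(\Ann(v_{w_0w}))$.

By Theorem~\ref{T: Schubert}, we have $\Ann(v_u)=J_{\lambda+P_u,\,\mu}$.
By the same theorem, the part of $S(\Ann(v_{w_0w}))$ in weight $\gamma$ is the sum of the
spaces $\cU_\beta\,\cU_{\gamma-\beta}$ with $\invcode(w_0w)+\beta\notin P_{w_0w}$.
This condition is equivalent to $\mu+(\gamma-\beta)\notin\rho-P_{w_0w}$.
So that part is the weight $\gamma$ part of $J_{\rho-P_{w_0w},\,\mu}$.

The sum of these two ideals is $J_{P,\mu}$, where $P:=(\lambda+P_u)\cap(\rho-P_{w_0w})$.
Hence $c_{u,v}^w$ is the dimension of the weight space of $M_{P,\mu}$ of weight
$\invcode(w)$. Theorem~\ref{T: polyhedron} finishes the proof.
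\end{proof}

\begin{exa}
Let $u=[1,3,2]$ and $v=[2,1,3]$, so $\fS_u\fS_v=x_1x_2+x_1^2$.
The polytope $\lambda+P_u$ is the segment from $110$ to $200$.
For $w=[2,3,1]$, the polytope $\rho-P_{w_0w}$ is the point $110$.
For $w=[3,1,2]$, it is the whole segment.
In each case exactly one MV polytope qualifies, and $c_{u,v}^w=1$.
\end{exa}

\begin{rem}
The hypothesis on $v$ is used to write $\cS_u\otimes\cS_v$ as the module of a polytope.
For general $u$ and $v$, this tensor product is not even cyclic; an example is
$u=v=[1,3,2]$. So the method does not extend directly to all structure constants.
\end{rem}

\begin{thebibliography}{HMSS}

\bibitem[And]{And} J.~Anderson, \emph{A polytope calculus for semisimple groups},
Duke Math. J. 116 (2003).

\bibitem[BK]{BK} P.~Baumann and J.~Kamnitzer, \emph{Preprojective algebras and MV polytopes},
Represent. Theory 16 (2012).

\bibitem[BKT]{BKT} P.~Baumann, J.~Kamnitzer and P.~Tingley,
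\emph{Affine Mirkovi\'c--Vilonen polytopes}, Publ. Math. Inst. Hautes \'Etudes Sci. 120 (2014).

\bibitem[BFZ]{BFZ} A.~Berenstein, S.~Fomin and A.~Zelevinsky,
\emph{Parametrizations of canonical bases and totally positive matrices}, Adv. Math. 122 (1996).

\bibitem[BrK]{BrK} M.~Brion and S.~Kumar,
\emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.

\bibitem[CY]{CY} C.-A.~Chou and T.~Yu,
\emph{Grothendieck polynomials of inverse fireworks permutations}, European J. Combin. (2025).

\bibitem[FMS]{FMS} A.~Fink, K.~M\'esz\'aros and A.~St.~Dizier,
\emph{Schubert polynomials as integer point transforms of generalized permutahedra},
Adv. Math. 332 (2018).

\bibitem[Fuj]{Fuj} N.~Fujita, \emph{Newton--Okounkov bodies for Bott--Samelson varieties and
string polytopes for generalized Demazure crystals}, J. Algebra 515 (2018).

\bibitem[Haf]{Haf} E.~Hafner, \emph{Supports of Castelnuovo--Mumford polynomials},
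arXiv:2602.02448.

\bibitem[HMSS]{HMSS} E.~Hafner, K.~M\'esz\'aros, L.~Setiabrata and A.~St.~Dizier,
\emph{M-convexity of vexillary Grothendieck polynomials via bubbling},
SIAM J. Discrete Math. 38 (2024).

\bibitem[Kam]{Kam} J.~Kamnitzer, \emph{Mirkovi\'c--Vilonen cycles and polytopes},
Ann. of Math. 171 (2010).

\bibitem[KP]{KP} W.~Kra\'skiewicz and P.~Pragacz,
\emph{Schubert functors and Schubert polynomials}, European J. Combin. 25 (2004).

\bibitem[LS]{LS} A.~Lascoux and M.-P.~Sch\"utzenberger, \emph{Polyn\^omes de Schubert},
C. R. Acad. Sci. Paris 294 (1982).

\bibitem[Laz]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[LMS]{LMS} R.~I.~Liu, K.~M\'esz\'aros and A.~St.~Dizier,
\emph{Schubert polynomials as projections of Minkowski sums of Gelfand--Tsetlin polytopes},
Comb. Theory 2 (2022).

\bibitem[Lus1]{Lus1} G.~Lusztig,
\emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. 4 (1991).

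\bibitem[Lus2]{Lus2} G.~Lusztig, \emph{Semicanonical bases arising from enveloping algebras},
Adv. Math. 151 (2000).

\bibitem[NS]{NS} S.~Naito and D.~Sagaki, \emph{Mirkovi\'c--Vilonen polytopes lying in a
Demazure crystal and an opposite Demazure crystal}, Adv. Math. 221 (2009).

\bibitem[NDW]{NDW} K.-H.~Nguyen-Dang and Z.~Wang, \emph{Chern flow and Chern moment algebras},
arXiv:2609.02850.

\bibitem[PS]{PS} I.~Pak and Z.~Slonim,
\emph{Stretched Schubert coefficients are eventually quasi-polynomial}, arXiv:2604.27107.

\bibitem[PY]{PY} J.~Pan and T.~Yu,
\emph{Top-degree components of Grothendieck and Lascoux polynomials}, Algebr. Comb. 7 (2024).

\bibitem[PSW]{PSW} O.~Pechenik, D.~Speyer and A.~Weigandt,
\emph{Castelnuovo--Mumford regularity of matrix Schubert varieties}, Selecta Math. 30 (2024).

\bibitem[Pol]{Pol} P.~Polo, \emph{Vari\'et\'es de Schubert et excellentes filtrations},
Ast\'erisque 173--174 (1989).

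\bibitem[Sai]{Sai} Y.~Saito, \emph{Mirkovi\'c--Vilonen polytopes and a quiver construction of
crystal basis in type $A$}, Int. Math. Res. Not. (2012).

\bibitem[San]{San} M.~Sanchez, \emph{Mirkovi\'c--Vilonen polytopes from combinatorics},
preprint, 2023.

\bibitem[Wat1]{Wat1} M.~Watanabe, \emph{An approach toward Schubert positivities of polynomials
using Kra\'skiewicz--Pragacz modules}, European J. Combin. 58 (2016).

\bibitem[Wat2]{Wat2} M.~Watanabe, \emph{Tensor product of Kra\'skiewicz and Pragacz modules},
J. Algebra 443 (2015).

\bibitem[Yu1]{Yu} T.~Yu,
\emph{Connection between Schubert polynomials and top Lascoux polynomials}, preprint, 2023.

\bibitem[Yu2]{Yu2} T.~Yu,
\emph{Two-row Schur times Schubert via parallel classes of positroid varieties}, arXiv:2611.07351.

\end{thebibliography}

\end{document}
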